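\documentclass[reqno]{amsart}
\usepackage{amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ntt}[thm]{}
\newtheorem{ex}[thm]{Example}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\hh}{\mathtt{h}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\MQ}{\mathrm{Q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
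\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Sq}{Sq}

\begin{document}

\title{Generic torsors over fields of small dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By theorems of Karpenko--Merkurjev and Gille--Zainoulline, the rational classes on a twisted variety of Borel subgroups contain the image of the characteristic map, with equality for a versal torsor. We show that for free oriented theories with field coefficients and of height at most $d$, equality is attained over every function field of dimension $d+1$ and characteristic~$0$. This holds for every split reductive group, with one torsor for all these theories, and the number $d+1$ is optimal. For Chow groups modulo primes a dimension logarithmic in the Coxeter number suffices; for orthogonal and spin groups we determine the exact dimension.
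\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to find out how small a field can carry a torsor which is generic for an oriented cohomology theory.

Let $G$ be a split reductive group with a Borel subgroup $B$, and let $\hh$ be an oriented theory. Let $C(G)\subseteq\hh(G/B)$ be the image of the characteristic map. For a $G$-torsor $E$ over a field, let $R(E)$ be the image of the restriction $\hh(E/B)\to\hh(G/B)$. Then
\begin{equation}\label{incl}
C(G)\subseteq R(E),
\end{equation}
and $E$ is called \emph{generic for $\hh$} if equality holds. Karpenko and Merkurjev \cite[Thm.~6.4]{KM} proved \eqref{incl} and the existence of generic torsors for Chow groups. Gille and Zainoulline \cite[Thm.~4.4, Cor.~4.6]{GZ} extended both statements to (essential) equivariant pretheories. For a generic torsor their ring $\widehat\hh_B(E)$ equals $\hh(G)$. In other words, the $J$-invariant of \cite{PSZ} and its generalization in \cite{PS}, which governs the motivic decomposition of $E/B$, take their largest value.

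The generic torsor in these papers is the generic fiber of $\mathrm{GL}_N\to\mathrm{GL}_N/G$. It is versal, so the transcendence degree of any field of definition is at least the essential dimension of $G$. For spin groups this number grows exponentially with the rank \cite{BRV}.

We prove that for free theories with coefficients in a field the required dimension is bounded in terms of the theory alone (Theorem~\ref{main}). Namely, \emph{let $F$ be any finitely generated field of transcendence degree at least $d$ over a Hilbertian field of characteristic $0$, for instance any function field of dimension $d+1$ over $\CC$. Then every split reductive group has a torsor over $F$ which is generic for all such theories of height at most $d$, at all primes simultaneously.} If $2^d$ is at least the Coxeter number of each simple factor, the same torsor is generic in all heights, and so for the Chow groups modulo every prime.

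The bound is optimal. For orthogonal and spin groups we compute the least possible dimension of $R(E)$ over every complex function field of dimension $e\ge2$, in every height (Theorem~\ref{orth}). For example, such a field carries a $\Spin_N$-torsor with maximal $J$-invariant if and only if $N\le 2^e+2$.

These lower bounds come from the prime $2$. For a single odd prime we prove optimality over iterated Laurent series fields (Example~\ref{laurent}), but not over function fields. With integral coefficients no bound independent of $G$ exists. There we only show that some function field of dimension $2\dim(G/B)+1$ suffices (Proposition~\ref{lef}).

Our torsors are glued from loop torsors of finite diagonalizable subgroups of a non-split maximal torus. The use of fixed points and of loop torsors to bound splitting properties goes back to Reichstein--Youssin \cite{RY} and P.~Gille--Reichstein \cite{GR}. We combine it with the evaluation of equivariant classes at torsion points of a formal group, an idea of Hopkins--Kuhn--Ravenel \cite{HKR}. We also need toral subgroups with large stabilizers in the Weyl group. This auxiliary step is a quantitative form of the link between torsion primes and disconnected centralizers \cite{St2,BFM}. It uses the computations of Kac \cite{Kac} and a lemma of Yagita \cite{Ya}. The ranks of the Morava $K$-theory of $\SO_N$ and $\Spin_N$ which occur there are due to Geldhauser, Lavrenov, Petrov and Sechin \cite{GLPS}, who also study projective orthogonal groups.

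Sections 2 and 3 contain the preliminaries on rational classes and on torsion points. In Section~4 we construct the torsors and prove the main theorem. Section~5 deals with examples and optimality. The type-by-type construction of large stabilizers is carried out in the appendix.

\begin{ntt}[\bf Notations]
All base fields have characteristic $0$, and all varieties are quasi-projective. We fix a split maximal torus $T\subseteq B$ with character group $T^*$ and Weyl group $W$, and we put $X=G/B$.

A \emph{free theory} is a theory $\hh=\Omega\otimes_{\LL}A$, where $\Omega$ is algebraic cobordism \cite{LM} and $\LL\to A$ classifies a formal group law. We forget the grading of $\hh$. We say that $\hh$ has \emph{type $(p,n)$} if $A$ is a field of characteristic $p>0$ and the law has height $n$, $1\le n\le\infty$. Thus $K_0/p$ has type $(p,1)$, the Morava $K$-theory $K(n)$ with $v_n=1$ has type $(p,n)$, and $\Ch=\mathrm{CH}/p$ has type $(p,\infty)$. If $A$ is a field of characteristic $0$, then $C(G)=\hh(X)$ and every torsor is generic.

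For $\chi\in T^*$ we write $x_\chi\in\hh(X)$ for the first Chern class of the associated line bundle. The $x_\chi$ generate the $A$-algebra $C(G)$, and $\hh(G)$ is the quotient of $\hh(X)$ by the ideal they generate \cite[Prop.~5.1]{GZ}.
\end{ntt}

\section{Rational classes}

In this section we recall the functorial properties of $R(E)$ and compare different theories.

\begin{ntt}[The restriction map]\label{functor}
As $X$ is cellular, $\hh(X)$ is a free $A$-module of rank $|W|$ which does not depend on the base field. Let $\EE$ be a $G$-torsor over a smooth connected variety $Y$. Since $\EE\times_Y\EE/B=\EE\times X$, the augmentation $\hh(\EE)\to A$ gives a map
$$
\res\colon\hh(\EE/B)\longrightarrow\hh(\EE\times X)=\hh(\EE)\otimes_A\hh(X)\longrightarrow\hh(X).
$$
We denote its image by $R(\EE)$. Over a field, $\res$ is the map $(\psi_E)^*_B$ of \cite{GZ}.

By functoriality, $R(\EE)\subseteq R(\EE')$ if $\EE'$ is a pull-back of $\EE$ to a smooth connected variety, possibly over a larger field. By localization, equality holds if $\EE'$ is the generic fiber of $\EE$. Each rational class of a torsor over a field is already rational over a finitely generated field of definition. Finally, $R(\EE)$ is spanned by the image of the corresponding graded subring of $\Omega^*(X)$.
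\end{ntt}

\begin{ntt}[Change of theory]\label{change}
Fix a prime $p$. For a theory of type $(p,n)$ put
$$
c_n(G)=\dim_AC(G),\qquad r_n(E)=\dim_AR(E),\qquad b_n(G)=\dim_A\hh(G).
$$
These numbers depend only on the type. Indeed, they do not change if $A$ is enlarged. Over an algebraically closed field, laws of the same height are isomorphic by Lazard's theorem. An isomorphism of laws induces a natural ring isomorphism of the free theories, which acts on first Chern classes by an invertible power series \cite[Thm.~6.9]{Vi}.

The ring $C(G)$ is local Artinian, so by Nakayama's lemma $\hh(X)$ is generated over it by $b_n(G)$ elements. Next, the codimension filtration of $\hh(X)$ has graded ring $\Ch(X)\otimes A$, and the term of degree $i$ of a class from $\Omega^i(X)$ is its image in $\Ch^i(X)$. So the graded space of $R(E)$ contains all rational cycles, and the graded ring of $\hh(G)$ is a quotient of $\Ch(G)\otimes A$. If $p^n-1>\dim X$, the Honda law kills $\LL^{-i}$ for $0<i\le\dim X$. Multiplication by $x_\chi$ then has the same matrix on $\hh(X)$ as on $\Ch(X)$. We have proved the following.
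\end{ntt}

\begin{lem}\label{basic}
We have $|W|\le c_n(G)\,b_n(G)$, $r_\infty(E)\le r_n(E)$ and $b_n(G)\le b_\infty(G)$. The last inequality is an equality for large $n$.
\end{lem}

\section{Evaluation at torsion points}

Here we attach to a subgroup of $W$ a subspace of $\hh(X)$ of known dimension. It will serve as an upper bound for $R(E)$.

\begin{dfn}
A homomorphism $\xi\colon T^*\to(\qq_p/\zz_p)^n$ is \emph{regular} if it vanishes on no root. We denote by $m_n(G)$ the largest order of the stabilizer in $W$ of a regular $\xi$. These numbers do not decrease with $n$, and $m_\infty(G)$ denotes their maximum. As before, the prime $p$ is omitted from the notation.
\end{dfn}

\begin{ntt}[The Lubin--Tate group]\label{LT}
Let $n<\infty$ and $\oo=\zz_p[\pi]$, where $\pi^n=p$. Consider the Lubin--Tate formal $\oo$-module with $[\pi](x)=\pi x+x^p$, see \cite{LT}. Its reduction over $\ff_p$ has $[\pi^j](x)=x^{p^j}$, and so it has height $n$. In proofs we use the corresponding theory $\hh$ as our model of type $(p,n)$.

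The torsion points of the formal module form an $\oo$-module $I\simeq\oo[1/p]/\oo$. As a group we identify $I$ with $(\qq_p/\zz_p)^n$. The kernel $I_j$ of $\pi^j$ has order $p^j$, and $I_n$ is the kernel of $p$.
\end{ntt}

\begin{ntt}[The algebra $\NN_\xi$]\label{Nxi}
We use the following standard facts on equivariant cobordism, see \cite{CZZ}. The ring $\Omega_T(X)$ is free over $S=\Omega_T(\mathrm{pt})$, with a basis of Bott--Samelson classes $\zeta_w$, $w\in W$. Restriction to the fixed points $wB$ turns its elements into functions $W\to S$. The matrix $(\zeta_w(v))$ is triangular, and its diagonal entries are products of Chern classes of roots. The equivariant class $x_\chi$ is the function $w\mapsto c_1(w\chi)$. For a $T$-torsor $\mathcal T$ over a smooth variety $Y$, the cellular fibration $\mathcal T\times^TX$ has cobordism ring $\Omega(Y)\otimes_S\Omega_T(X)$.

Let $\xi\colon T^*\to I$ be regular. Let $\OO$ be the valuation ring of the finite extension of $\oo[1/p]$ generated by the values of $\xi$, and $\mm$ its maximal ideal. The extension is totally ramified, so $\OO/\mm=\ff_p$. The Lubin--Tate law and the rule $c_1(\chi)\mapsto\xi(\chi)\in\mm$ define a homomorphism $S\to\OO$. Put
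$$
\NN_\xi=\Omega_T(X)\otimes_S\OO,\qquad\text{so that}\qquad\NN_\xi/\mm\NN_\xi=\hh(X).
$$
Since $\xi$ is regular, the triangular matrix above has non-zero determinant in $\OO$. Hence $\NN_\xi$ is a subalgebra of finite index in the algebra of functions $W\to\OO$.

Let $\Gamma$ be a subgroup of $W$. The elements $f\in\NN_\xi$ with $f(\gamma w)=f(w)$ for all $\gamma\in\Gamma$, $w\in W$ form a direct summand of rank $|W|/|\Gamma|$. Let $R(\xi,\Gamma)$ be its image in $\hh(X)$. If $\Gamma$ fixes $\xi$, the summand is a subalgebra containing all the functions $x_\chi\colon w\mapsto\xi(w\chi)$. Together with Lemma~\ref{basic} this gives
\end{ntt}

\begin{lem}\label{dimR}
The space $R(\xi,\Gamma)$ has dimension $|W|/|\Gamma|$. It contains $C(G)$ if $\Gamma$ fixes $\xi$. In particular,
$$
|W|/b_n(G)\le c_n(G)\le|W|/m_n(G).
$$
\end{lem}

The next proposition provides stabilizers which are as large as the lemma allows. It is proved in the appendix.

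\begin{prop}\label{large}
For every $p$ and $1\le n\le\infty$ we have $m_n(G)=b_n(G)$, and hence $c_n(G)=|W|/m_n(G)$. Moreover:
\begin{itemize}
\item[(i)] $m_d(G)=m_\infty(G)$ if $p^d$ is at least the Coxeter number of each simple factor of $G$. The same holds for $G$ of type $G_2$, $F_4$, $E_6$ if $d\ge2$, and of type $E_7$, $E_8$ if $d\ge4$.
\item[(ii)] Let $p=2$, $N\ge3$ and $s=\min(\lfloor\frac{N-1}2\rfloor,2^n-1)$, and define $\lambda$ by $2^{\lambda-1}\le s<2^\lambda$. Then $m_n(\SO_N)=2^s$ and $m_n(\Spin_N)=2^{s-\lambda}$.
\end{itemize}
\end{prop}

\section{Torsors and valuations}

We first bound the rational classes of a loop torsor over a valued field. Then we glue finitely many such torsors into one torsor over a given function field.

\begin{ntt}[Loop torsors]\label{loop}
Let $K'/K$ be a Galois extension with group $\Gamma\subseteq W$. By the theorem of P.~Gille \cite{Gi} and Raghunathan \cite{Ra} there is $g\in G(\bar K)$ such that, for every $\sigma\in\Gal(\bar K/K)$, the element $g^{-1}\sigma(g)$ normalizes $T$ and represents $\sigma|_{K'}\in W$. The maximal torus $T'=gTg^{-1}$ is defined over $K$.

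Let $\xi\colon T^*\to(\qq_p/\zz_p)^e$ be regular and fixed by $\Gamma$. Let $V\subset T$ be the subgroup with character group $V^*=T^*/\ker\xi$. Write $V=\mu_{q_1}\times\dots\times\mu_{q_e}$, where the $q_j\ge1$ are powers of $p$. As $\Gamma$ acts trivially on $V$, the embedding
$$
V\hookrightarrow T'\subseteq G,\qquad t\mapsto gtg^{-1},
$$
is defined over $K$. For a field $F\supseteq K$ and $a=(a_1,\dots,a_e)\in(F^\times)^e$, let $E(a)$ be the $G$-torsor induced along this embedding from the $V$-torsor $\Spec\tilde F$, where
$$
\tilde F=F[z_1,\dots,z_e]/(z_j^{q_j}-a_j).
$$
\end{ntt}

\begin{prop}\label{local}
Let $v$ be a valuation of $F$, trivial on $K$, with residue field $l$. Assume that $K'\otimes_Kl$ is a field and that $v(a_1),\dots,v(a_e)$ are linearly independent in $v(F^\times)/p$. Then
$$
r_n(E(a))\le|W|/|\Gamma|\qquad\text{for all }e\le n\le\infty.
$$
\end{prop}

\begin{proof}
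By Lemma~\ref{basic} we may assume $n<\infty$. We regard $\xi$ as a map to $I$ and show that $R(E(a))\subseteq R(\xi,\Gamma)$. The hypotheses pass to subfields containing $K(a)$, so we may assume that $F$ is finitely generated over $K$.

Apply the theory of elementary divisors to the linear map $f\mapsto(f(\gamma w)-f(w))_{\gamma,w}$ on $\NN_\xi$. It gives an integer $\nu\ge1$ with the following property:
\begin{itemize}
\item[$(*)$] if $f\in\NN_\xi$ and $f(\gamma w)\equiv f(w)\bmod\mm^\nu$ for all $\gamma\in\Gamma$, $w\in W$, then the image of $f$ in $\hh(X)$ lies in $R(\xi,\Gamma)$.
\end{itemize}
The group $V$ acts freely on $U=(\A^\nu\setminus0)^e$ by scalars.

\smallbreak\noindent\emph{Step 1: passing to a fixed point.}
The elements $\sum i_jv(a_j)/q_j$ with $0\le i_j<q_j$ are distinct modulo $v(F^\times)$. Hence $\tilde F$ is a totally ramified field extension of $F$, with residue field $l$. Its valuation ring is $V^*$-graded, and the components of non-zero degree lie in the maximal ideal. So $V$ acts on the spectrum of this ring and fixes the closed point.

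By equivariant resolution of singularities, $\tilde F$ is the function field of a smooth projective $V$-variety $Z$. The center of the valuation gives a $V$-fixed point $z\in Z(l)$. Consider the $G$-torsor
$$
\EE=(Z\times U)\times^VG\longrightarrow(Z\times U)/V.
$$
Its base is smooth and connected, and its generic fiber is a scalar extension of $E(a)$. Its pull-back along $z$ is the torsor $\EE_0=(U\times^VG)_l$ over $(U/V)_l$. By \ref{functor},
$$
R(E(a))\subseteq R(\EE)\subseteq R(\EE_0).
$$

\smallbreak\noindent\emph{Step 2: evaluation.}
The variety $U/V$ is a $\mathbb G_m^e$-torsor over $(\mathbb P^{\nu-1})^e$. Over every field, localization gives
\begin{equation}\label{BV}
\Omega(U/V)=\LL[t_1,\dots,t_e]/(t_j^\nu,[q_j](t_j)),
\end{equation}
where $t_j$ is the Chern class of the standard character $\epsilon_j$ of $\mu_{q_j}$. So $t_j\mapsto\xi(\epsilon_j)$ defines a homomorphism $\Omega(U/V)\to\OO/\mm^\nu$. It is compatible with $S\to\OO$, and modulo $\mm$ it is the augmentation.

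Let $\alpha\in\Omega(\EE_0/B)$. Over $\bar l$, translation by $g^{-1}$ identifies $\EE_0/B$ with the bundle $U\times^VX$ formed with the standard action of $V\subset T$. By \ref{Nxi}, $\alpha$ gives an element of $\Omega(U/V)\otimes_S\Omega_T(X)$, hence an element $f\in\NN_\xi/\mm^\nu\NN_\xi$. The reduction of $f$ modulo $\mm$ is the image of $\res(\alpha)$ in $\hh(X)$. The value $f(w)$ is the image in $\OO/\mm^\nu$ of the restriction of $\alpha$ to the section $(U/V)\times\{gwB\}$.

Since $K'\otimes_Kl$ is a field, $\Gal(\bar l/l)$ maps onto $\Gamma$. Therefore the points $g\gamma wB$, $\gamma\in\Gamma$, lie over one closed point $y$ of $X_l$, and $V$ acts trivially on $y$. The restrictions of $\alpha$ to the corresponding sections are scalar extensions of a single class in $\Omega((U/V)_{l(y)})$. By \eqref{BV}, the result does not depend on the embedding $l(y)\to\bar l$. Thus $f(\gamma w)=f(w)$, and $(*)$ gives $R(\EE_0)\subseteq R(\xi,\Gamma)$.
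\end{proof}

To apply the proposition we need points with a prescribed decomposition group.

\begin{lem}\label{points}
Let $K$ be Hilbertian, $K'/K$ a finite Galois extension and $K_1$ an intermediate field. Let $Y$ be a geometrically integral $K$-variety of positive dimension. Then $Y$ has infinitely many closed points $y$ which admit a $K$-embedding $K_1\to K(y)$ such that $K'\otimes_{K_1}K(y)$ is a field.
\end{lem}

\begin{proof}
After shrinking, $Y$ is finite \'etale over an open subset $Y_0\subseteq\A^r$. The cover $Y_{K'}\to(Y_0)_{K_1}$ is connected, so its fiber is connected over all points of a Hilbert subset of $K_1^r$. Every Hilbert subset of $K_1^r$ contains a Hilbert subset of $K^r$ \cite[Cor.~12.2.3]{FJ}. Write $K_1=K(\theta)$ and apply this fact after a translation. We find infinitely many points $c\in(\theta,0,\dots,0)+K^r$ with connected fiber. Each is a closed point of $Y_0$ with residue field $K_1$, and the fiber of $Y$ over it is a point $y$ as required.
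\end{proof}

We can now prove our main result.

\begin{thm}\label{main}
Let $F$ be a finitely generated field of transcendence degree at least $d\ge1$ over a Hilbertian field $K$ of characteristic $0$. For every split reductive group $G$ there is a $G$-torsor $E$ over $F$ such that, for every prime $p$, every $1\le n\le\infty$ and every theory $\hh$ of type $(p,n)$,
$$
\frac{|W|}{m_n(G)}=\dim C(G)\le\dim R(E)\le\frac{|W|}{m_{\min(n,d)}(G)}.
$$
In particular, $R(E)=C(G)$ and $\widehat\hh_B(E)=\hh(G)$ whenever $n\le d$.
\end{thm}

\begin{proof}
By \eqref{incl} and Proposition~\ref{large}, only the last inequality needs a proof. If $p\nmid|W|$, then $m_n(G)\le b_\infty(G)=1$ and it is trivial. So let $i$ run over the finitely many pairs $(p,e)$ with $p\mid|W|$ and $1\le e\le d$. For each $i$ choose a regular $\xi_i\colon T^*\to(\qq_p/\zz_p)^e$ whose stabilizer $\Gamma_i$ has order $m_e(G)$. Let $V_i\subset T$ be the corresponding subgroup.

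Finite extensions of $K$ are Hilbertian. We may therefore assume that $F=K(Y)$ with $Y$ smooth, affine and geometrically integral. By Chevalley's theorem on reflection groups and the Hilbert property, there is a Galois extension $K'/K$ with group $W$. Choose $g$ and $T'$ for it as in \ref{loop}. Put $K_i=(K')^{\Gamma_i}$ and $F_i=F\otimes_KK_i$. The embedding $V_i\hookrightarrow T'$ is defined over $K_i$.

By Lemma~\ref{points} there are distinct closed points $y_i\in Y$ and embeddings $K_i\to K(y_i)$ such that $K'\otimes_{K_i}K(y_i)$ is a field. The embedding defines a point $y_i'$ of $Y_{K_i}$ over $y_i$, with the same residue field. By the Chinese remainder theorem, for $i=(p,e)$ there is an $e$-tuple $a^{(i)}$ of regular functions on $Y_{K_i}$ which
\begin{itemize}
\item is part of a regular system of parameters at $y_i'$, and
\item takes the value $(1,\dots,1)$ at every other point lying over one of the $y_j$.
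\end{itemize}
Let $\eta_i\in H^1(F_i,T')$ be the image of the class of $a^{(i)}$ in $H^1(F_i,V_i)$. We define $E$ to be the $G$-torsor induced from
$$
\eta=\sum_j\cores_{F_j/F}(\eta_j)\in H^1(F,T').
$$

Fix $i=(p,e)$. Complete $a^{(i)}$ to a regular system of parameters at $y_i'$, and take the associated lexicographic valuation of $F_i$. Let $L$ be the henselization. Its residue field is $K(y_i)$, and the values of the components of $a^{(i)}$ are part of a basis of the value group.

The algebra $F_j\otimes_FL=K_j\otimes_KL$ is a product of henselian fields, indexed by the points of $Y_{K_j}$ over $y_i$. The restriction of $\cores_{F_j/F}(\eta_j)$ to $L$ is the sum of the corestrictions from these fields. At a point other than $y_i'$ the components of $a^{(j)}$ have residue $1$. They have roots of all orders by Hensel's lemma, so this point contributes zero. The factor belonging to $y_i'$ is $L$ itself.

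Thus $E_L=E(a^{(i)})$. Proposition~\ref{local}, applied to $K'/K_i$, gives
$$
r_n(E)\le r_n(E_L)\le|W|/m_e(G)\qquad\text{for all }n\ge e.
$$
It remains to take $e=\min(n,d)$.
\end{proof}

The field $k(t)$ is Hilbertian for every field $k$. Using Proposition~\ref{large}(i) we obtain

\begin{cor}\label{cox}
Let $F$ be the function field of a variety of dimension $d+1\ge2$ over a field of characteristic $0$. Every split reductive group $G$ has a torsor over $F$ which is generic for all theories of type $(p,n)$ such that either $n\le d$, or $p^d$ is at least the Coxeter number of each simple factor of $G$. For the latter primes its $J$-invariant is maximal.
\end{cor}

\section{Examples and optimality}

In this section we apply Theorem~\ref{main} to particular groups and show that its hypotheses are needed.

\begin{ex}[Exceptional groups]
By Proposition~\ref{large}(i), a split simple group of exceptional type has, over any function field of dimension $5$, a torsor which is generic for all free theories with field coefficients. For the types $G_2$, $F_4$ and $E_6$, dimension $3$ suffices. For instance, there is an $E_8$-torsor over $\qq(t_1,\dots,t_4)$ whose $J$-invariants at the primes $2$, $3$, $5$ are $(3,2,1,1)$, $(1,1)$, $(1)$.
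\end{ex}

For quadratic forms the upper bound of Theorem~\ref{main} is exact for all $d$ and $n$.

\begin{thm}\label{orth}
Let $F$ be a function field of dimension $d+1\ge2$ over an algebraically closed field of characteristic $0$. Let $G=\SO_N$ or $\Spin_N$, $N\ge3$, and let $\hh$ have type $(2,n)$. Then
$$
\min_{E\in H^1(F,G)}\dim R(E)=\frac{|W|}{m_{\min(n,d)}(G)}.
$$
In particular, for $d<n\le\infty$ a torsor over $F$ which is generic for $\hh$ exists if and only if $N\le2^{d+1}$ for $G=\SO_N$, and $N\le2^{d+1}+2$ for $G=\Spin_N$.
\end{thm}

\begin{proof}
By Theorem~\ref{main} we have to prove the inequality $\ge$. If $N\le2^{d+1}$, it follows from \eqref{incl} and Proposition~\ref{large}. Let $N>2^{d+1}$. By the Tsen--Lang theorem, anisotropic quadratic forms over $F$ have dimension at most $2^{d+1}$. So $E$ is induced from a torsor $E'$ under a Levi subgroup $H$ whose derived group is $\SO_{N'}$, respectively $\Spin_{N'}$, with $N'\in\{2^{d+1}-1,2^{d+1}\}$.

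The corresponding parabolic subgroup has $|W|/|W_H|$ orbits on $X$. Each is an $H$-equivariant affine bundle over the variety $X_H$ of Borel subgroups of $H$. This gives a filtration of $\hh(X)$ with $|W|/|W_H|$ quotients isomorphic to $\hh(X_H)$. A class on the twisted form of $X_H$ can be pulled back to a twisted orbit and extended to its closure. Hence every graded piece of $R(E)$ contains $R(E')$, and by Lemma~\ref{basic}
$$
r_n(E)\ge\frac{|W|}{|W_H|}\,c_n(H)\ge\frac{|W|}{b_n(H)}.
$$
By Proposition~\ref{large}(ii) we have $b_n(H)=m_{\min(n,d)}(G)$.

Thus for $n>d$ a generic torsor exists if and only if $m_d(G)=m_n(G)$. For $\SO_N$ this means $\lfloor\frac{N-1}2\rfloor\le2^d-1$. For $\Spin_N$ the exponent $s-\lambda$ counts the integers in $[1,s]$ which are not powers of $2$, so the condition is $\lfloor\frac{N-1}2\rfloor\le2^d$.
\end{proof}

\begin{ex}[Laurent series]\label{laurent}
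Let $F=\CC(t)((a_1))\dots((a_d))$, and let $\hh$ have type $(p,n)$ with $p$ arbitrary. Then \emph{all split reductive groups have a generic torsor over $F$ if and only if $n\le d$.}

Every finite group is a Galois group over $\CC(t)$, so sufficiency follows from Propositions~\ref{large} and~\ref{local}. Let $n>d$ and $G=\SL_{p^{d+1}}/\mu_p$. The ring $\hh(G)$ is generated by $x_\chi$, where $\chi$ is a weight of the standard representation of $\SL_{p^{d+1}}$. By \ref{classical} and \eqref{order} its dimension is at least $m_{d+1}(G)=p^{d+1}$. Hence the nilpotent class $x_\chi^{p^d}$ is non-zero in $\hh(G)$, and so it is not in $C(G)$.

On the other hand, the central simple algebra of a $G$-torsor $E$ has exponent dividing $p$. Since the Brauer group of $\CC(t)$ is trivial, this algebra is split by adjoining $p$-th roots of the $a_j$. Its index therefore divides $p^d$. So the sum of $p^d$ copies of the line bundle of $\chi$ descends to $E/B$, and its top Chern class $x_\chi^{p^d}$ lies in $R(E)$.
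\end{ex}

\begin{ntt}[Arbitrary coefficients]
Theorem~\ref{main} does not extend to integral $K_0$, although the multiplicative law has height $1$ at every prime. Indeed, if an $\SO_{2m+1}$-torsor is generic for $K_0$, its even Clifford algebra has the maximal index $2^m$, see \cite[Ex.~5.4]{GZ}. The quadratic form is then anisotropic, so $m$ is bounded over a complex function field of given dimension.

A bound which is polynomial in the rank follows from the familiar method of cutting down an approximation of $BG$ by hyperplanes, compare \cite{AW}.
\end{ntt}

\begin{prop}\label{lef}
There is a $G$-torsor over a complex function field of dimension $D=2\dim X+1$ which is generic for all free theories, including $\mathrm{CH}$, $K_0$ and $\Omega$.
\end{prop}

\begin{proof}
Embed $G$ in $\mathrm{GL}_m$, and let $U$ be the variety of injective linear maps $\CC^m\to\CC^M$ with $M$ large. Let $Y$ be a general linear section of dimension $D$ of the smooth quasi-projective variety $U/G$, and let $\EE$ be the induced torsor over $Y$. By the Lefschetz theorem for smooth quasi-projective varieties \cite[Part II, 1.2]{GM}, the map $Y(\CC)\to BG$ is $D$-connected. So is its base change $\EE/B\to BT$. Hence a CW-complex of dimension less than $D$ has the same homotopy classes of maps to $\EE/B$ and to $BT$.

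Let $\Sigma$ be the $(D-1)$-skeleton of $BT$, for the cell structure with only even cells. It lifts to $\EE/B$, and the inclusion of a fiber $X\to\EE/B$ factors through $\Sigma$ up to homotopy. The ring $MU^*(\Sigma)$ is generated by Chern classes of characters, and $\Omega^*(X)=MU^{2*}(X)$. Therefore $R(\EE)=C(G)$ for $\Omega$. By \ref{functor}, the generic fiber of $\EE$ is the required torsor.
\end{proof}

\appendix
\section{Large stabilizers}

We prove Proposition~\ref{large}. By Lemmas~\ref{basic} and~\ref{dimR}, its first assertion follows once we find, for $n<\infty$, a regular $\xi$ whose stabilizer has order at least $b_n(G)$. Passing to the derived group does not change $b_n(G)$ and does not increase $m_n(G)$, so we assume that $G$ is semisimple. We use the theory $\hh$ of \ref{LT}.

\begin{ntt}[Isogenies]
Let $Q\subseteq P$ be the root and weight lattices. For $Q\subseteq M\subseteq P$ let $G_M$ be the group with character lattice $M$, and put $b(M)=b_n(G_M)$. For a regular $\xi\colon P\to I$ let $\Gamma_M$ be the stabilizer of $\xi|_M$. By Lemma~\ref{dimR}, $|\Gamma_M|\le b(M)$.

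As $W$ acts trivially on $P/Q$, the map $\delta(w)=w\xi-\xi$ is a homomorphism $\Gamma_Q\to\Hom(P/Q,I)$ with kernel $\Gamma_P$. Denote its image by $\Delta$. Then
\begin{equation}\label{order}
|\Gamma_M|=|\Gamma_P|\cdot|\Delta\cap M^\perp|.
\end{equation}
We call $\xi$ \emph{good} if $|\Gamma_P|=b(P)$, $|\Gamma_Q|=b(Q)$ and $\Delta$ is an $\oo$-submodule. For this it suffices that $|\Gamma_P|\ge b(P)$ and that $\Delta$ contains a submodule of order at least $b(Q)/|\Gamma_P|$. That submodule is then equal to $\Delta$.
\end{ntt}

\begin{lem}\label{good}
If $\xi$ is good, then $|\Gamma_M|=b(M)$ for every $M$.
\end{lem}

\begin{proof}
The formal module structure extends $\chi\mapsto x_\chi\in\NN_\xi$ to $P\otimes\oo$, and $x_\mu$ is the function $w\mapsto\xi(w\mu)$. Suppose that $\mu\in P\otimes\oo$ is annihilated by $\Delta$. Then for $\gamma\in\Gamma_Q$ we have, in the group $I$,
$$
\xi(\gamma w\mu)-\xi(w\mu)=\delta(\gamma^{-1})(\mu)=0.
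$$
So the image of $x_\mu$ in $\hh(X)$ lies in $R(\xi,\Gamma_Q)$. This space equals $C(G_Q)$ by Lemma~\ref{dimR}, since $|\Gamma_Q|=b(Q)$. Being nilpotent, $x_\mu$ vanishes in $\hh(G_Q)$, and hence in $\hh(G_M)$.

Therefore the map $\mu\mapsto x_\mu\in\hh(G_M)$ factors through $(P\otimes\oo)/(\Delta^\perp+M\otimes\oo)$. This module is dual to $\Delta\cap M^\perp$; write it as $\bigoplus_i(\oo/\pi^{j_i})\mu_i$. Then $x_{\mu_i}^{p^{j_i}}=0$, so the $x_{\mu_i}$ generate a local subalgebra of dimension at most $|\Delta\cap M^\perp|$. The quotient of $\hh(G_M)$ by the $x_{\mu_i}$ is $\hh(G_P)$. Nakayama's lemma and \eqref{order} give $b(M)\le|\Gamma_M|$.
\end{proof}

By the K\"unneth formula a product of good homomorphisms is good. It remains to find one for each irreducible root system.

\begin{ntt}[Upper bounds]\label{upper}
We use three facts.

(a) If $n=1$, then $b(P)=1$, because $K_0(X)$ is generated by line bundles \cite{St1}.

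(b) If $x_\chi^q=0$ in $\hh(G_M)$, then $b(M)\le q\cdot b(M+\zz\chi)$. One can take $q=p^n$ if $p\chi\in M$. If $G_P$ has a representation of dimension $r$ with all weights in $\chi+M$, one can take for $q$ the $p$-part of $r$. Indeed, the associated bundle on $X$ is trivial, so $(1+x_\chi t)^r=1$ in $\hh(G_M)[t]$.

(c) The numbers $b_\infty\ge b_n$ are given in \cite[Table~2]{Kac}. They equal $1$ unless $p$ is a torsion prime. In particular $b(P)=1$ in types $A$ and $C$. For $\mathrm{PGO}^+_{2m}$ and $p=2$ the value is $2^{m-1+v_2(m)}$. For a simply connected exceptional group and a torsion prime $p$ it is $p$, except for the values $8$, $128$, $9$ in the cases $(E_7,2)$, $(E_8,2)$, $(E_8,3)$. For the adjoint groups in the cases $(E_6,3)$ and $(E_7,2)$ it is $27$ and $16$.
\end{ntt}

Further bounds come from topology. We work over $\CC$ and view $\Ch(G)$ as a subring of $H^*(G;\ff_p)$, see \cite{Kac}. Let $\MQ_n$ be the Milnor operation. The following lemma is a form of \cite[Lem.~3.1]{Ya}.

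\begin{lem}\label{milnor}
Let $u\in H^{\mathrm{odd}}(G;\ff_p)$ be transgressive in the fibration $G\to G/T\to BT$. Then $\MQ_nu$ lies in the kernel of the surjection $\Ch(G)\to\operatorname{gr}\hh(G)$.
\end{lem}

\begin{proof}
By \ref{change} we may compute with the Honda law. Let $Z$ be the mapping cone of $G/T\to BT$. Transgressivity means that the suspension of $u$ is the pull-back of a class $z\in H^{\mathrm{even}}(Z;\ff_p)$ along the natural map $\Sigma G\to Z$. The Bockstein of $z$ in connective Morava $K$-theory is a class in $k(n)^{\mathrm{odd}}(Z)$ which is killed by $v_n$ and reduces to $\pm\MQ_nz$. The group $k(n)^{\mathrm{odd}}(Z)$ is the cokernel of the map $k(n)^*(BT)\to k(n)^*(G/T)$ in reduced cohomology.

So there is a class $y\in k(n)^*(G/T)=\Omega^*(X)\otimes_\LL\ff_p[v_n]$ such that $v_ny$ lies in the ideal generated by the $x_\chi$, and the leading term of $y$ restricts to $\pm\MQ_nu$ on $G$. Now set $v_n=1$.
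\end{proof}

\begin{ntt}[Consequences]\label{conseq}
For the cohomology rings and Steenrod operations below see \cite{MT}. The odd generators $u_i\in H^i(G;\ff_p)$ can be chosen transgressive, see \cite{Kac} or \cite[\S2]{Ya}.

The ring $\Ch(\SO_N)$ is spanned by the square-free monomials in the primitive classes $u_{2j}=u_j^2$, $2j<N$, and $\MQ_nu_{2i-1}=u_{2(i-1+2^n)}$. So the lemma kills all $u_{2j}$ with $j\ge2^n$. For $\Spin_N$ the class $u_2$ and its powers vanish as well. With $s$ and $\lambda$ as in Proposition~\ref{large}(ii), we get the bounds known from \cite{GLPS}:
\begin{equation}\label{SObound}
b_n(\SO_N)\le2^s,\qquad b_n(\Spin_N)\le2^{s-\lambda}.
\end{equation}

For $p=2$ and the simply connected groups $E_7$, $E_8$ we have
$$
\Ch(E_7)=\frac{\ff_2[y_3,y_5,y_9]}{(y_3^2,y_5^2,y_9^2)},\qquad
\Ch(E_8)=\frac{\ff_2[y_3,y_5,y_9,y_{15}]}{(y_3^8,y_5^4,y_9^2,y_{15}^2)}.
$$
Here $u_5=\Sq^2u_3$, $u_9=\Sq^4u_5$ and $y_i=u_i^2$ for $i=3,5,9$. The identities
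$$
\MQ_2u_3=y_5,\quad\MQ_2u_5=y_3^2,\quad\MQ_3u_3=y_9,\quad\MQ_3u_5=y_5^2,\quad\MQ_3u_9=y_3^4
$$
hold already in the cohomology of $K(\zz,3)$. Consider the quotient of $H^*(E_8;\ff_2)$ by the Steenrod-stable ideal $(u_3,u_5,u_9,u_{17})$. In degrees $1,\dots,30$ it has the basis
$$
u_{15},\quad u_{23}=\Sq^8u_{15},\quad u_{27}=\Sq^4u_{23},\quad u_{29}=\Sq^2u_{27},\quad u_{15}^2=\Sq^1u_{29}.
$$
The rule $\MQ_{i}=[\Sq^{2^i},\MQ_{i-1}]$ gives $\MQ_3u_{15}=\MQ_2u_{23}=u_{15}^2$ in this quotient. So for $n=2,3$ the lemma kills $y_{15}$ modulo $(y_3,y_5,y_9)$.

For $p=3$ we have $\Ch(E_8)=\ff_3[y_4,y_{10}]/(y_4^3,y_{10}^3)$ with $y_{10}=\MQ_2u_3$. Altogether,
\begin{equation}\label{Ebound}
\begin{gathered}
b_2(E_7),\ b_3(E_7),\ b_2(E_8)\le4,\qquad b_3(E_8)\le8\qquad(p=2),\\
b_2(E_8)\le3\qquad(p=3).
\end{gathered}
\end{equation}
\end{ntt}

If $p$ is not a torsion prime of $G_Q$, every regular $\xi$ is good. We exclude this case from now on.

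\begin{ntt}[Classical types]\label{classical}
We put $\xi_i=\xi(\varepsilon_i)$ for the standard weights $\varepsilon_i$.

\smallbreak\noindent\emph{Type $A_{m-1}$.} Let $j=v_p(m)$, so that $b(Q)\le p^j$ by \ref{upper}(b). Take for $\{\xi_1,\dots,\xi_m\}$ a union of distinct cosets of $I_j$. As $I$ is divisible, we can translate it so that $\sum\xi_i=0$. Translations by $I_j$ permute the $\xi_i$. Hence $\Delta$ contains all $f$ with $f(\varepsilon_1)\in I_j$, and $\xi$ is good.

\smallbreak
In the other classical types $p=2$. We use the following remark:
\begin{itemize}
\item[$(\dagger)$] if $1\le j\le n$ and $2^{j-1}\mid r$, then $I\setminus I_n$ contains a set of $2r$ elements which is stable under $-1$ and under translation by $I_j$.
\end{itemize}
Indeed, take disjoint pairs of cosets $\pm\eta+I_j$ with $\eta$ of large order. If necessary, add one coset $\eta+I_j$ with $0\ne2\eta\in I_j$.

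\smallbreak\noindent\emph{Type $C_m$.} Let $j=\min(n,v_2(2m))$, so that $b(Q)\le2^j$ by \ref{upper}(b). Take for $\{\pm\xi_i\}$ a set as in $(\dagger)$ with $r=m$. Again $\Delta$ contains all $f$ with $f(\varepsilon_1)\in I_j$, and $\xi$ is good.

\smallbreak
In types $B$ and $D$ let $\omega=\frac12\sum\varepsilon_i$, and let $\xi(\omega)$ be any half of $\sum\xi_i$. We record $f\in\Hom(P/Q,I)$ as the pair $(f(\varepsilon_1),f(\omega))$. Let $s$, $\lambda$ be as in \eqref{SObound}; note that $\lambda\le n$.

\smallbreak\noindent\emph{Type $B_m$.} Let $\xi_1,\dots,\xi_s$ be distinct non-zero elements of $I_\lambda$, and choose the other $\xi_i$ so that $\xi$ is regular. The first $s$ elements span $I_\lambda$, as $s\ge2^{\lambda-1}$. So $\delta$ maps the $2^s$ sign changes of these coordinates onto $0\times I_\lambda$. By \eqref{SObound}, $\xi$ is good.

\smallbreak\noindent\emph{Type $D_m$.} Let $\xi_1,\dots,\xi_{s+1}$ be distinct elements of $I_\lambda$. Their differences span $I_\lambda$, as $s+1>2^{\lambda-1}$. So $\delta$ maps the $2^s$ even sign changes of these coordinates onto $0\times I_\lambda$. In particular $|\Gamma_P|\ge2^{s-\lambda}\ge b(P)$.

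If $m\le2^n$, then $s+1=m$. Put $j=v_2(m)$, and choose the set of the $\xi_i$ to be a union of cosets of $I_j$. The resulting permutations show that $\Delta\supseteq I_j\times I_\lambda$. By \ref{upper}(c), $b(Q)\le2^{s+j}$, so $\xi$ is good.

If $m>2^n$, then $\lambda=n$ and $\{\xi_1,\dots,\xi_{s+1}\}=I_n$. Put $j=\min(n,v_2(2m))$, and take for $\{\pm\xi_i\}_{i>s+1}$ a set as in $(\dagger)$ with $r=m-2^n$. For each $\tau\in I_j$, some signed permutation adds $\tau$ to all the $\xi_i$. We can make its number of sign changes even, because $\xi_1=-\xi_1$. Also $0\times I_n$ is the whole kernel of $f\mapsto f(\varepsilon_1)$. Hence $\Delta$ contains the submodule of all $f$ with $f(\varepsilon_1)\in I_j$, which has order $2^{n+j}$. By \ref{upper}(b) with $\chi=\varepsilon_1$ and by \eqref{SObound}, $b(Q)\le2^{s+j}$, so $\xi$ is good.

\smallbreak
The sign changes used above fix all the $\xi_i$. So both bounds in \eqref{SObound} are attained, which proves Proposition~\ref{large}(ii).
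\end{ntt}

\begin{ntt}[Exceptional types]
Call the cases $(E_6,3)$ and $(E_7,2)$ \emph{special}. In the other cases $p\nmid[P:Q]$, so $\Delta=0$ and $b(Q)=b(P)$. In the special cases $P/Q=\zz/p$, so $\Delta$ is a subgroup of $I_n$. Composing $\xi$ with an automorphism of the group $I$, we can make it equal to some $I_j$. Thus only the orders of $\Gamma_P$ and $\Gamma_Q$ matter.

Let $Q^\vee\subseteq P^\vee$ be the coroot and coweight lattices. A point $x\in Q^\vee\otimes\qq$ defines a homomorphism $\xi_x\colon P\to\qq/\zz_{(p)}=\qq_p/\zz_p$. Let $\Phi'$ be a root subsystem of maximal rank. Let $\Theta\subset(P^\vee\cap Q^\vee[1/p])\rtimes W$ be a finite $p$-group which preserves an open alcove of $\Phi'$. Averaging gives a $\Theta$-fixed point $x\in Q^\vee[1/p]$ of this alcove. Then $\xi_x$ vanishes on no root of $\Phi'$. Taking linear parts embeds $\Theta$ in the stabilizer of $\xi_x|_Q$, and $\Theta\cap(Q^\vee\rtimes W)$ in the stabilizer of $\xi_x$.

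\smallbreak\noindent\emph{Height $n=1$.} By \ref{upper}(a),(b) only the special cases need attention, and there $b(Q)\le p$. Take for $\Phi'$ the whole root system, and for $\Theta$ the stabilizer $\Pi\simeq\zz/p$ of the fundamental alcove in $P^\vee\rtimes W$. Then $\xi_x$ is good.

\smallbreak\noindent\emph{Height $n\ge2$.} Put $q=4$ in the cases $(E_7,2)$, $(E_8,2)$, and $q=p$ otherwise. Choose a long simple root with coefficient $q$ in the highest root; in the special cases this is the branch node. Let $y$ be the corresponding vertex of the fundamental alcove, and let $\Phi'$ consist of the roots killed by $\xi_y$. The Weyl group $W'$ of $\Phi'$ fixes $\xi_y$, and the coroot lattice of $\Phi'$ has index $q$ in $Q^\vee$. So the stabilizer $\Theta$ of an alcove of $\Phi'$ in $Q^\vee\rtimes W'$ has order $q$.

In the special cases $\Pi$ fixes $y$. Its linear parts therefore fix $\xi_y|_Q$, and they act faithfully on a base of $\Phi'$. There we enlarge $\Theta$ to the stabilizer of the same alcove in $P^\vee\rtimes(W'\rtimes\Pi)$, which has order $p^2q$.

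The homomorphism $\xi=(\xi_y,\xi_x,0,\dots,0)$ is regular, and $|\Gamma_P|\ge q$. In the special cases $|\Gamma_Q|\ge p^2q$, which is $27$ or $16$. By \ref{upper}(c) and \eqref{Ebound}, $\xi$ is good, except in the following three cases. In each of them we take another vertex $y$ and put $\xi=(\xi_y,\xi')$, where $\xi'$ is regular for the new subsystem $\Phi'$.

\smallbreak\noindent\emph{$(E_8,3)$, $n\ge3$.} Take $\Phi'=A_8$. The corresponding subgroup is $\SL_9/\mu_3$. By \ref{classical} and \eqref{order} it has $m_2=9$, as required by \ref{upper}(c).

\smallbreak\noindent\emph{$(E_8,2)$, $n\ge3$.} Take $\Phi'=D_8$. The subgroup is a half-spin group. By \ref{classical} and \eqref{order} it has $m_2=2\cdot4=8$ and $m_3=16\cdot8=128$. These are the bounds \eqref{Ebound} for $n=3$ and \ref{upper}(c) for $n\ge4$.

\smallbreak\noindent\emph{$(E_7,2)$, $n\ge4$.} Take $\Phi'=A_7$, so that the subgroup of $G_P$ is $\SL_8/\mu_2$. Let $\xi'$ map $\varepsilon_1,\dots,\varepsilon_8$ bijectively to $(\zz/2)^3$. The translations give a subgroup of order $8$ in $\Gamma_P\cap W'$. Moreover $2\xi$ vanishes on $Q$, so $-1\in\Gamma_Q$. Since $-1\notin W'$, we get $|\Gamma_Q|\ge16$, and $\xi$ is good.
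\end{ntt}

\begin{ntt}[End of the proof]
By Lemma~\ref{good} we now have $m_n(G)=b_n(G)$ for all $G$. The assertions of Proposition~\ref{large}(i) on exceptional groups can be read off from the orders just found.

Suppose finally that $p^d$ is at least the Coxeter number of each simple factor, and let $n\ge d$. For each factor, the lists above show that $|\Gamma_P|$ does not depend on $n$. They also show that $\Delta$ consists of the $f$ whose values at fixed generators of $P/Q$ lie in prescribed subgroups $I_j$, with $j\le d$ independent of $n$. Up to isomorphism, the flag of $\ff_p$-spaces $I_1\subset\dots\subset I_d$ does not depend on $n$ either. By \eqref{order}, $m_n(G)$ is constant for $n\ge d$. This completes the proof of Proposition~\ref{large}.
\end{ntt}

\end{document}
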